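\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\HH}{\mathcal H}
\newcommand{\Sg}{\mathcal S}
\newcommand{\eps}{\epsilon}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{A short proof of completeness for the $\gl(m|n)$ Gaudin model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Mukhin, Vicedo and Young that the Bethe ansatz for the $\gl(m|n)$ Gaudin model is complete on tensor powers of the vector representation. The Bethe roots are obtained from the squared norms of the components of a singular vector.
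\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Gaudin model \cite{G} is a family of commuting operators on a tensor product of representations, depending on points $z_1,\dots,z_N\in\C$. The Bethe ansatz produces joint eigenvectors by evaluating the weight function of \cite{SV} at solutions of a system of algebraic equations. It is called complete if these eigenvectors span the space of singular vectors.

For tensor powers of the vector representation and generic $z_i$, completeness in type $A$ was proved by Mukhin and Varchenko \cite{MV}. Mukhin, Vicedo and Young proved it for $\gl(m|n)$ and every choice of simple roots, together with the simplicity of the joint spectrum \cite[Theorem 5.2]{MVY}. Since then, Lu \cite{L} has derived the eigenvector property of Bethe vectors, for higher Hamiltonians as well, from the XXX chain. Cheong and Lam \cite{CL}, and Cao, Cheong and Lam \cite{CCL}, have diagonalized the full Gaudin algebra on much larger classes of modules. They use odd reflections and Berezinians to pass to the even case, which is treated in \cite{MTV}.

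The proof in \cite{MVY} lists the singular vectors by means of the complete reducibility of polynomial modules, their highest weights and the Pieri rule. For each item of the list it solves a two-point Bethe system. Inequalities for hook diagrams, checked in four parity cases, then show that the roots do not collide and that the Casimir element separates the eigenvalues. Finally, the two-point solutions are assembled in a limit with $N-1$ scales.

In this paper we prove the same theorem, Theorem \ref{main}, without listing the singular vectors. Let $u=\sum_a e_a\otimes u_a$ be a singular weight vector of norm one which is an eigenvector of the Jucys--Murphy operator attached to the first factor. We observe that the non-zero numbers among
\[
\tau_a=\sum_{b>a}\|u_b\|^2,\qquad a\geq1,
\]
\emph{solve the two-point Bethe equations}. This comes from taking one scalar product; see Lemma \ref{norms}. Positivity of the norm shows at once that the roots are distinct and that the eigenvalues are separated. Since every eigenvector supplies its own solution, there is nothing to count. None of the representation theory or combinatorics just mentioned is needed.

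We also prove that Bethe vectors are singular eigenvectors, in Theorem \ref{eigen}. We write the weight function as a coefficient in a product of $N$ one-site factors. The two assertions then reduce to one site and to two sites, and each is settled by an involution. Beyond linear algebra, the paper uses only the implicit function theorem and Chevalley's theorem on constructible sets.

Several ingredients are borrowed. Building solutions by moving the sites far apart is the method of \cite{RV,MV}, also used in \cite{MVY}. We add one site at a time, as Marcus \cite{Ma} does in the even case. The Jucys--Murphy limit of the Hamiltonians appears in \cite{CFR}. The cancellations in Section \ref{BA} are a condensed form of partial fraction computations of the kind found in \cite{SV} and \cite[\S4]{MVY}, and absorbing signs into auxiliary odd variables is a standard device. The norms $\|u_a\|$ are essentially Clebsch--Gordan coefficients, which are known for $\gl(m|n)$ \cite{SJ}, and our computation of them is in the spirit of the characteristic identities of \cite{GIW}. We have not seen them used before to produce Bethe roots.

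Sections \ref{back} and \ref{Ham} fix the notation and recall the Hamiltonians. Section \ref{BA} shows that Bethe vectors are singular eigenvectors. Section \ref{pos} proves completeness. Section \ref{ex} illustrates the construction for $\gl(2|1)$.

\section{Background}\label{back}

\subsection{The vector representation}
Put $d=m+n$, and let $e_1,\dots,e_d$ be a homogeneous basis of $V=\C^{m|n}$. Write $|a|\in\{0,1\}$ for the parity of $e_a$, and set
\[
s_a=(-1)^{|a|},\qquad \sigma_{ab}=(-1)^{|a||b|}.
\]
As in \cite{MVY}, the order of the parities is arbitrary, subject to the normalization $|1|=0$. The Lie superalgebra $\gl(m|n)$ is spanned by the matrix units $E_{ab}$, where $E_{ab}e_k=\delta_{bk}e_a$ and $E_{ab}$ has parity $|a|+|b|$. Tensor products of operators and of algebras are taken with the usual sign rule.

\subsection{Weights and singular vectors}
A vector has \emph{weight} $\lambda=\sum_a\lambda_a\eps_a$ if each $E_{aa}$ acts on it by $\lambda_a$. Weights carry the bilinear form $(\eps_a,\eps_b)=s_a\delta_{ab}$, and the simple roots are $\alpha_a=\eps_a-\eps_{a+1}$. A vector is \emph{singular} if it is killed by all $E_{ab}$ with $a<b$, or equivalently by all $E_{a,a+1}$. We denote by $\Sg_N$ the space of singular vectors in $V^{\otimes N}$.

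\subsection{Hermitian form}
We give $V^{\otimes N}$ the Hermitian form for which the tensors $e_{a_1}\otimes\dots\otimes e_{a_N}$ are orthonormal. The element $E_{ab}$ acts as $\sum_jE_{ab}^{(j)}$, where $E^{(j)}_{ab}$ changes $e_b$ to $e_a$ in position $j$, with the sign $(-1)^{(|a|+|b|)(|a_1|+\dots+|a_{j-1}|)}$. This sign is symmetric in $a$ and $b$, so
\begin{equation}\label{adj}
E_{ab}^*=E_{ba}.
\end{equation}

\section{Gaudin Hamiltonians}\label{Ham}

The symmetric group acts on $V^{\otimes N}$ by graded permutations of the factors, and this action commutes with $\gl(m|n)$. The transposition $(i\,j)$ acts by the self-adjoint operator $P_{ij}=\sum_{a,b}s_bE^{(i)}_{ab}E^{(j)}_{ba}$. Let $\bm z=(z_1,\dots,z_N)$ be distinct complex numbers, called \emph{sites}. The \emph{Gaudin Hamiltonians} are
\[
\HH_i=\sum_{j\neq i}\frac{P_{ij}}{z_i-z_j},\qquad 1\leq i\leq N.
\]
They preserve $\Sg_N$, and they are self-adjoint when $\bm z$ is real. They commute because, with $z_{ij}=z_i-z_j$,
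\[
[\HH_i,\HH_j]=\sum_{k\neq i,j}[P_{ij},P_{jk}]\Big(\frac1{z_{ij}z_{jk}}+\frac1{z_{jk}z_{ki}}+\frac1{z_{ki}z_{ij}}\Big)=0,\qquad i\neq j.
\]

When we add a factor to $V^{\otimes N}$, we place it on the left and number it $0$. The \emph{Jucys--Murphy operator} $J=\sum_{j=1}^NP_{0j}$ on $V\otimes V^{\otimes N}$ is given by
\begin{equation}\label{J}
J(e_b\otimes v)=\sum_a\sigma_{ab}\,e_a\otimes E_{ba}v.
\end{equation}
It commutes with the permutations of the factors $1,\dots,N$, and hence with all $1\otimes\HH_i$.

\section{Bethe ansatz}\label{BA}

\subsection{Bethe equations}
Let $\bm t=(t_1,\dots,t_l)$ be complex numbers, called \emph{Bethe roots} or simply \emph{roots}, each with a \emph{colour} in $\{1,\dots,d-1\}$. We give the sites colour $0$. Throughout, all roots and sites are pairwise distinct; solutions of this kind will suffice for completeness. Let $X$ be the set of roots and sites, and $X_a\subset X$ the subset of colour $a$.

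Put $\beta_0=\eps_1$ and $\beta_a=-\alpha_a$ for $a\geq1$. For distinct points $x\in X_a$ and $y\in X_b$ define
\[
f(x,y)=\frac{(\beta_a,\beta_b)}{x-y}=-f(y,x),\qquad\qquad B(x)=\sum_{y\in X\setminus\{x\}}f(x,y).
\]
For disjoint subsets $C,D\subset X$ we write $f(C,D)=\sum_{x\in C,\,y\in D}f(x,y)$. The \emph{Bethe equations} are
\begin{equation}\label{BAE}
B(t_k)=0,\qquad 1\leq k\leq l.
\end{equation}
We call a solution \emph{regular} if the matrix $(\partial B(t_k)/\partial t_j)_{j,k=1}^l$ is invertible.

\subsection{Weight function}
A \emph{chain} is a sequence $C=(x_0,\dots,x_p)$ with $p\geq0$ and $x_a\in X_a$. Put
\[
\omega(C)=\prod_{a=1}^p\frac1{x_a-x_{a-1}},\qquad e_C=e_{p+1}.
\]
The \emph{weight function} is
\begin{equation}\label{w}
w(\bm z,\bm t)=\sum\sgn(C_1,\dots,C_N)\,\omega(C_1)\cdots\omega(C_N)\;e_{C_1}\otimes\dots\otimes e_{C_N},
\end{equation}
summed over the partitions of $X$ into chains $C_1,\dots,C_N$, where $C_i$ starts at $z_i$. To define the sign, give a root of colour $a$ the parity $|a|+|a+1|$. List the roots of $C_1$ by decreasing colour, then those of $C_2$, and so on. Then $\sgn$ is the sign of the permutation that returns the odd roots in this list to their order in $\bm t$.

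This is the weight function of \cite[\S4.2]{MVY} for $V^{\otimes N}$. The sum there runs over arbitrary words in the operators $F_a=E_{a+1,a}$, but the only words that do not kill $e_1$ are $F_p\cdots F_1$, and these correspond to chains. The vector \eqref{w} has weight $\sum_a|X_a|\,\beta_a$. Its value at a solution of \eqref{BAE} is called a \emph{Bethe vector}.

Let $A$ be the supercommutative algebra with one generator $\xi_t$ for each root $t$, of the same parity as $t$, and with relations $\xi_t^2=0$. Let $T(V)$ be the tensor algebra. In the superalgebra $A\otimes T(V)$ define
\[
[C]=\omega(C)\,\xi_{x_1}\cdots\xi_{x_p}\,e_{p+1},\qquad
\phi(z_i)=\sum_{C\text{ starting at }z_i}[C],\qquad
W=\phi(z_1)\cdots\phi(z_N).
\]
A product of elements $[C]$ vanishes if two of the chains share a root. By the \emph{top part} of an element of $A\otimes T(V)$ we mean the coefficient of $\xi_{t_1}\cdots\xi_{t_l}$.

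\emph{The top part of $W$ is $\pm w(\bm z,\bm t)$.} Indeed, take a term $[C_1]\cdots[C_N]$ which involves all the roots. Reversing the $\xi$'s within a chain costs a sign determined by its length. Moving all $\xi$'s to the left costs $(-1)^{k(k-1)/2}$, where $k$ is the number of odd vectors $e_{C_i}$. The product of these signs is the same for all terms, because exactly $|X_a|$ chains reach colour $a$. Sorting the $\xi$'s then produces $\sgn(C_1,\dots,C_N)$.

Each $[C]$ is even. Therefore $P_{ij}$ acts on $W$ by exchanging $\phi(z_i)$ and $\phi(z_j)$, and $E_{ab}$ acts by the Leibniz rule, in both cases without signs.

\subsection{Identities for one and two sites}

\begin{lem}\label{one}
Let $y$ be a site and $1\leq a<d$. Then, with a sign depending only on $a$,
\[
E_{a,a+1}\,\phi(y)=\pm\sum_{t\in X_a}\sum_{D}f(t,D)\,\xi_t\,[D],
\]
where $D$ runs over the chains that start at $y$ and do not contain $t$.
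\end{lem}

\begin{proof}
Let $D=(y_0,\dots,y_q)$. If $q<a-1$, then $f(t,D)=0$. If $q=a-1$, then $f(t,D)=-s_a/(t-y_{a-1})$, so the term equals $\pm E_{a,a+1}[(y_0,\dots,y_{a-1},t)]$. These terms add up to $\pm E_{a,a+1}\phi(y)$. If $q\geq a$, then
\[
f(t,D)=\frac{s_a\rho+s_{a+1}\rho'}{t-y_a},\qquad
\rho=\frac{y_a-y_{a-1}}{t-y_{a-1}},\qquad
\rho'=\frac{y_a-y_{a+1}}{t-y_{a+1}},
\]
where $\rho'=1$ if $q=a$. Exchanging $t$ and $y_a$ negates $t-y_a$ and inverts $\rho$ and $\rho'$. It multiplies $\omega(D)$ by $\rho\rho'$, and the monomial in the $\xi$'s by $s_as_{a+1}$. Since $s_as_{a+1}\rho\rho'(s_a/\rho+s_{a+1}/\rho')=s_a\rho+s_{a+1}\rho'$, the terms with $q\geq a$ cancel in pairs.
\end{proof}

\begin{lem}\label{two}
Let $x\neq y$ be sites. Then
\[
\frac{\phi(y)\phi(x)}{x-y}=\sum_{C,D}f(C,D)\,[C][D],
\]
summed over disjoint chains $C=(x_0,\dots,x_p)$ and $D=(y_0,\dots,y_q)$ with $x_0=x$, $y_0=y$.
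\end{lem}

\begin{proof}
We read as zero any fraction $1/(x_a-y_b)$ which involves a point absent from the chains. Expanding the $\beta$'s in the basis $\eps_a$ gives
\[
f(C,D)=\sum_{a=1}^{\min(p,q)+1}s_ag_a,\qquad
g_a=\frac1{x_{a-1}-y_{a-1}}-\frac1{x_{a-1}-y_a}-\frac1{x_a-y_{a-1}}+\frac1{x_a-y_a}.
\]
Fix $a$. On the pairs with $p,q\geq a-1$, consider the involution which exchanges the (possibly empty) tails:
\[
C'=(x_0,\dots,x_{a-1},y_a,\dots,y_q),\qquad D'=(y_0,\dots,y_{a-1},x_a,\dots,x_p).
\]
We have
\begin{equation}\label{four}
g_a=\frac{\omega(C')\omega(D')}{\omega(C)\omega(D)}\Big(\frac1{x_{a-1}-y_{a-1}}+\frac1{x_a-y_a}\Big).
\end{equation}
For $p,q\geq a$ this follows by multiplying out, since the first factor is
\[
\frac{(x_a-x_{a-1})(y_a-y_{a-1})}{(y_a-x_{a-1})(x_a-y_{a-1})}
=1+\frac{(x_{a-1}-y_{a-1})(x_a-y_a)}{(y_a-x_{a-1})(x_a-y_{a-1})}.
\]
The other cases follow by sending the absent points to infinity, one at a time.

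Next write $[C]=\omega(C)\,hk$ and $[D]=\omega(D)\,h'k'$, where $h=\xi_{x_1}\cdots\xi_{x_{a-1}}$ and $h'=\xi_{y_1}\cdots\xi_{y_{a-1}}$. All of $h,h',k,k'$ have parity $|a|$, so $s_a\,hkh'k'=h'khk'$. With \eqref{four}, this gives
\[
s_ag_a\,[C][D]=\Big(\frac1{x_{a-1}-y_{a-1}}+\frac1{x_a-y_a}\Big)[D'][C'].
\]
The involution fixes the points of colour $a-1$ and exchanges those of colour $a$. Hence summing over the pairs with $p,q\geq a-1$ yields $T_{a-1}-T_a$, where
\[
T_a=\sum_{C,D:\ p,q\geq a}\frac{[D][C]}{x_a-y_a}.
\]
As $T_d=0$, the sum over $a=1,\dots,d$ telescopes to $T_0=\phi(y)\phi(x)/(x-y)$.
\end{proof}

\subsection{Bethe vectors are singular eigenvectors}

\begin{thm}\label{eigen}
If $\bm t$ solves \eqref{BAE}, then $w(\bm z,\bm t)\in\Sg_N$ and $\HH_i\,w(\bm z,\bm t)=B(z_i)\,w(\bm z,\bm t)$ for all $i$.
\end{thm}

\begin{proof}
Apply Lemma \ref{one} to each factor of $W$, and Lemma \ref{two} to the factors $i$ and $j$ for each $j\neq i$. (In the second case, first bring these two factors to the front by a permutation, which creates no signs.) We get
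\begin{align*}
E_{a,a+1}W&=\pm\sum_{t\in X_a}\ \sum_{C_1,\dots,C_N}\Big(\sum_jf(t,C_j)\Big)\,\xi_t\,[C_1]\cdots[C_N],\\
\HH_iW&=\sum_{C_1,\dots,C_N}\Big(\sum_{j\neq i}f(C_i,C_j)\Big)\,[C_1]\cdots[C_N],
\end{align*}
where the chains are disjoint and, in the first line, avoid $t$. Now take top parts. In the first line the chains then partition $X\setminus\{t\}$, so the bracket is $B(t)=0$. In the second line they partition $X$. Since $f$ is antisymmetric, the bracket is $\sum_{x\in C_i}B(x)=B(z_i)$.
\end{proof}

\section{Results from positivity}\label{pos}

\subsection{Norms of the components of a singular vector}
For a weight $\lambda$ put
\[
c_a(\lambda)=s_a\lambda_a-\sum_{b<a}s_b,\qquad 1\leq a\leq d.
\]
The \emph{height} of a non-zero vector $u=\sum_ae_a\otimes u_a\in V\otimes V^{\otimes N}$ is the largest $r$ with $u_r\neq0$.

\begin{lem}\label{norms}
Let $u\in\Sg_{N+1}$ be a weight vector of norm one and height $r$, with $Ju=cu$. Let $\lambda$ be the weight of $u_r$, and put $\tau_a=\sum_{b>a}\|u_b\|^2$. Then $u_r\in\Sg_N$, we have $1=\tau_0>\tau_1>\dots>\tau_{r-1}>0$, and
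\begin{equation}\label{tau}
c_r(\lambda)=c,\qquad\qquad c_a(\lambda)-\frac{s_a\tau_{a-1}}{\tau_{a-1}-\tau_a}=c\quad(1\leq a<r).
\end{equation}
In particular, $r$ is the least index with $c_r(\lambda)=c$.
\end{lem}

\begin{proof}
For $a<b$, the components of the equation $E_{ab}u=0$ are
\begin{equation}\label{sing}
\sigma_{ab}E_{ab}u_a=-s_au_b,\qquad\qquad E_{ab}u_k=0\quad(k\neq a).
\end{equation}
Since $u_b=0$ for $b>r$, the vector $u_r$ is singular.

By \eqref{J} we have $cu_a=\sum_b\sigma_{ab}E_{ba}u_b$. Take the scalar product with $u_a$. By \eqref{sing}, a term with $b<a$ contributes $-s_b\|u_a\|^2$. By \eqref{adj} and \eqref{sing}, a term with $b>a$ contributes $-s_a\|u_b\|^2$. The term $b=a$ contributes $s_a(\lambda_a+\delta_{ar}-1)\|u_a\|^2$, because $u_a$ has weight $\lambda+\eps_r-\eps_a$. For $a=r$ the result is $c=c_r(\lambda)$. For $a<r$ it is
\[
\big(c_a(\lambda)-c\big)\,\|u_a\|^2=s_a\tau_{a-1}.
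\]
Here $\tau_{a-1}\geq\|u_r\|^2>0$, so neither factor on the left vanishes. As $\|u_a\|^2=\tau_{a-1}-\tau_a$, the remaining claims follow.
\end{proof}

\subsection{Adding a site}
We now show that \eqref{tau} expresses the Bethe equations for a chain of roots attached to a distant site.

\begin{prop}\label{add}
Let $u,r,c,\lambda,\tau_a$ be as in Lemma \ref{norms}. Let $\bm t$ be a regular solution for the sites $\bm z$, such that $w(\bm z,\bm t)$ is non-zero and has weight $\lambda$. Then for all small $\ve\neq0$ there is a regular solution for the sites $(z_0,\bm z)$, $z_0=1/\ve$, with non-zero Bethe vector. As $\ve\to0$, the eigenvalues of $(\ve\HH_0,\HH_1,\dots,\HH_N)$ on this vector tend to $(c,B(z_1),\dots,B(z_N))$.
\end{prop}

\begin{proof}
Adjoin to $X$ one new point $x_a=\theta_a/\ve$ of each colour $a=0,\dots,r-1$, with $\theta_0=1$. Let $\widetilde B$ be the function $B$ of the enlarged set. The unknowns are the old roots, near $\bm t$, and $\bm\theta=(\theta_1,\dots,\theta_{r-1})$, near $\bm\tau=(\tau_1,\dots,\tau_{r-1})$. The numbers $\tau_0,\dots,\tau_{r-1}$ are distinct and non-zero. So all points are distinct for small $\ve\neq0$, and the functions $\widetilde B(y)$, $y\in X$, and $G_a=x_a\widetilde B(x_a)$ extend holomorphically to $\ve=0$. At $\ve=0$ we have $\widetilde B(y)=B(y)$ and
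\[
G_a=(\beta_a,\lambda)+\sum_{\substack{0\leq b<r\\ b\neq a}}(\beta_a,\beta_b)\frac{\theta_a}{\theta_a-\theta_b}
=\gamma_{a+1}-\gamma_a,\qquad 0\leq a<r,
\]
where
\[
\gamma_0=0,\qquad
\gamma_a=c_a(\lambda)-\frac{s_a\theta_{a-1}}{\theta_{a-1}-\theta_a}\quad(1\leq a<r),\qquad
\gamma_r=c_r(\lambda).
\]
To check this, note that only $b=a\pm1$ contribute, that $(\beta_0,\lambda)=c_1(\lambda)$, and that for $a\geq1$ we have $(\beta_{a-1},\beta_a)=-s_a$ and $(\beta_a,\lambda)=c_{a+1}(\lambda)-c_a(\lambda)+s_a$.

At $\bm\theta=\bm\tau$, equation \eqref{tau} says that $\gamma_1=\dots=\gamma_r=c$. Thus for $\ve=0$ the point $(\bm t,\bm\tau)$ satisfies $G_0=c$ and solves the system
\[
\widetilde B(t_k)=0\quad(1\leq k\leq l),\qquad\qquad G_a=0\quad(1\leq a<r).
\]
The Jacobian of this system at that point is block diagonal. The first block is invertible because $\bm t$ is regular. The second is invertible too: $(G_1,\dots,G_{r-1})$ is an invertible affine function of $(\gamma_1,\dots,\gamma_{r-1})$, and $(\partial\gamma_a/\partial\theta_b)$ is triangular with diagonal entries $-s_a\tau_{a-1}/(\tau_{a-1}-\tau_a)^2\neq0$. By the implicit function theorem the solution extends holomorphically to small $\ve$, with invertible Jacobian. For $\ve\neq0$ the system differs from the Bethe equations only by rescaling unknowns and equations, so we obtain a regular solution. By Theorem \ref{eigen} the eigenvalues are $(G_0,\widetilde B(z_1),\dots,\widetilde B(z_N))$, and these have the stated limits.

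It remains to see that the Bethe vector $\widetilde w=\sum_ae_a\otimes\widetilde w_a$ is non-zero. In a term of \eqref{w}, each root $t$ contributes a factor $1/(t-x)$, where $x$ precedes $t$ in its chain. This factor is bounded, and it is $O(\ve)$ if $t$ or $x$ is new. So the new roots together contribute $O(\ve^{r-1})$. The terms of $\widetilde w_r$ are those in which the chain of $z_0$ has $r$ points. Unless this chain is $(x_0,\dots,x_{r-1})$, it contains an old root preceded by a new point, which gives one more factor $O(\ve)$. Therefore
\[
\lim_{\ve\to0}\ve^{1-r}\,\widetilde w_r=\pm\,w(\bm z,\bm t)\prod_{a=1}^{r-1}\frac1{\tau_a-\tau_{a-1}}\neq0.\qedhere
\]
\end{proof}

\subsection{Completeness of the Bethe ansatz for $V^{\otimes N}$}

\begin{thm}[{\cite[Theorem 5.2]{MVY}}]\label{main}
For all $\bm z$ in a non-empty Zariski open subset of $\C^N$, the Hamiltonians $\HH_1,\dots,\HH_N$ are simultaneously diagonalizable on $\Sg_N=\big((\C^{m|n})^{\otimes N}\big)^{\mathrm{sing}}$, and their joint spectrum is simple. Moreover, there are regular solutions of the Bethe equations \eqref{BAE} whose Bethe vectors form a basis of $\Sg_N$ consisting of joint eigenvectors.
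\end{thm}

\begin{proof}
Call $\bm z$ \emph{good} if it admits $\dim\Sg_N$ regular solutions with non-zero Bethe vectors and pairwise distinct tuples $(B(z_1),\dots,B(z_N))$. By Theorem \ref{eigen} these vectors are singular joint eigenvectors with distinct joint eigenvalues, so they form a basis of $\Sg_N$. Thus all the assertions hold at good points.

We first prove by induction on $N$ that there is a real good point. For $N=1$ we have $\Sg_1=\C e_1$, and the empty solution suffices. Let $\bm z\in\mathbb R^N$ be good. The operators $J$, $1\otimes\HH_i$ and $E_{aa}$ on $V\otimes V^{\otimes N}$ are self-adjoint, commute, and preserve $\Sg_{N+1}$. Choose an orthonormal basis $\mathcal U$ of $\Sg_{N+1}$ consisting of their joint eigenvectors.

Let $u\in\Sg_{N+1}$ be any joint eigenvector of these operators, of height $r$. Let $\chi(u)=(c,h_1,\dots,h_N)$ be its eigenvalues under $J$ and the $1\otimes\HH_i$. By Lemma \ref{norms} the component $u_r$ is singular, and clearly $\HH_iu_r=h_iu_r$. As $\bm z$ is good, $u_r$ is proportional to the unique Bethe vector $w(\bm z,\bm t)$ in our basis of $\Sg_N$ with eigenvalues $h_i$. So $\chi(u)$ determines the weight $\lambda$ of $u_r$. By the last assertion of Lemma \ref{norms}, it then determines the height $r$, and hence the weight $\lambda+\eps_r$ of $u$.

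It follows that $\chi$ is injective on $\mathcal U$. Indeed, two elements with the same $\chi$ would have the same weight, the same height $r$ and proportional $r$-th components. A linear combination of them would be a joint eigenvector with the same $\chi$ and smaller height, which is impossible.

Apply Proposition \ref{add} to each $u\in\mathcal U$ and the corresponding $\bm t$. We obtain $\dim\Sg_{N+1}$ regular solutions for $(1/\ve,\bm z)$ with non-zero Bethe vectors. The eigenvalues of $(\ve\HH_0,\HH_1,\dots,\HH_N)$ on them tend to the distinct tuples $\chi(u)$. Hence $(1/\ve,\bm z)$ is good for small $\ve>0$, and the induction is complete.

Finally, fix a good point, together with its $M=\dim\Sg_N$ solutions and their colours. The conditions in the definition of goodness define a Zariski locally closed set of tuples $(\bm z,\bm t^1,\dots,\bm t^M)$. By Chevalley's theorem its projection to $\C^N$ is constructible, that is, a finite union of locally closed sets. The solutions are regular, so by the implicit function theorem the projection contains a Euclidean neighbourhood of the good point. A constructible set with this property contains a non-empty Zariski open set.
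\end{proof}

\begin{rem}
Solving \eqref{tau} gives $\tau_a=\prod_{b=1}^a\big(1-s_b/(c_b(\lambda)-c_r(\lambda))\big)$. This is the two-point solution found in the proof of \cite[Theorem 4.5]{MVY}. There the hook diagram inequalities serve to show that each factor is finite and non-zero. Here this is a consequence of $\|u_r\|>0$.
\end{rem}

\section{An example in low rank}\label{ex}

Take $\gl(2|1)$ with parities $(0,1,0)$, so that both simple roots are odd, and let $N=3$. Write $e_{abc}=e_a\otimes e_b\otimes e_c$. The vector $u=\sum_ae_a\otimes u_a$ with
\[
u_1=e_{213}-e_{123}+e_{312}-e_{132},\qquad u_2=e_{131}-e_{311},\qquad u_3=e_{121}-e_{211}
\]
is singular and satisfies $Ju=0$. Here $r=3$ and $\lambda=2\eps_1+\eps_2$. The squared norms of the components are $4,2,2$, so after normalization $\tau_1=1/2$ and $\tau_2=1/4$.

For three real sites, a solution of weight $\lambda$ consists of one root $t$ of colour $1$ with $\sum_{i=1}^3(t-z_i)^{-1}=0$. Proposition \ref{add} adjoins a distant site $z_0$ and roots $x_1\sim z_0/2$ and $x_2\sim z_0/4$, of colours $1$ and $2$. Their Bethe equations are
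\[
-\frac1{x_1-z_0}-\sum_{i=1}^3\frac1{x_1-z_i}+\frac1{x_1-x_2}=0,\qquad\qquad
\frac1{x_2-t}+\frac1{x_2-x_1}=0.
\]
At order $1/z_0$ they read $2-6+4=0$ and $4-4=0$, as the norms predict.

\end{document}
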